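\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BO}{\mathbb O}
\newcommand{\aaa}{\mathbf a}
\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}
\newcommand{\nnn}{\mathbf n}
\newcommand{\cN}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\newcommand{\rkG}{\operatorname{rk}^G}
\newcommand{\Sm}{{\textstyle\sum}\,}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
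\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the stability of tensors of degenerate geometric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear spaces of matrices of bounded rank, and more generally tensors of
degenerate geometric rank, have been classified only when the rank is very
small. We determine, with no restriction on the rank, how degenerate a tensor
can be before invariant theory must detect it. The $G$-stable rank of a complex
three-way tensor is at most $8/5$ times its geometric rank, and the octonions
attain equality. In particular a semistable $\nnn\times\nnn\times\nnn$ tensor
has geometric rank at least $5\nnn/8$. This contains Hurwitz's bound on the
dimension of a composition algebra. We also prove a sharp inequality between
the format and the rank of a semistable space of bounded rank.
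\end{abstract}

\maketitle

\section{Introduction}

Let $A,B,C$ be complex vector spaces of dimensions $\aaa,\bbb,\ccc$. A trilinear
form $T$ on $A\times B\times C$ is a linear family of $\bbb\times\ccc$ matrices
$T(x)=T(x,\cdot,\cdot)$, $x\in A$. The family has \emph{bounded rank $r$} if the
largest rank that occurs is $r<\min\{\bbb,\ccc\}$. The \emph{geometric rank} of
$T$ also takes account of subvarieties of matrices of low rank:
\[
\GR(T)=\min_r\bigl(r+\codim\{x\in A\mid \rank T(x)\le r\}\bigr).
\]
It does not change when the three factors are permuted \cite{KMZ}.

\begin{example}\label{compex}
If $T$ vanishes on a product of subspaces of codimensions $k_0,k_1,k_2$, then
$\GR(T)\le k_0+k_1+k_2$. The least such sum is the \emph{slice rank} $\SR(T)$.
The case $k_0=0$ is that of a compression space.
\end{example}

\begin{example}\label{skewex}
The form $(\omega,y,z)\mapsto\omega(y,z)$ on
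$\Lambda^2(\BC^\nnn)^*\times\BC^\nnn\times\BC^\nnn$ gives the two classical
spaces of bounded rank $\nnn-1$ for $\nnn\ge3$: the skew-symmetric matrices
when $\nnn$ is odd, and $\BC^\nnn\subset\Hom(\BC^\nnn,\Lambda^2\BC^\nnn)$.
\end{example}

\begin{example}\label{octex}
Let $T_\BO(x,y,z)=\langle xy,z\rangle$ be the structure tensor of the
complexified octonions. The $8\times8$ matrix $T_\BO(x)$ has rank four when
$x\ne0$ is isotropic, so $\GR(T_\BO)=5$. This example is recorded by
Dole\v z\'alek--Pielasa--Wu \cite{DPW}.
\end{example}

The basic problem of the subject is to understand how far a tensor of small
geometric rank can be from Example \ref{compex}.

One approach is classification. Following Flanders \cite{Fl}, spaces of bounded
rank at most three were classified by Atkinson--Lloyd \cite{AL} and Atkinson
\cite{At}. Huang--Landsberg \cite{HL} classified the basic spaces of bounded rank
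four, partly motivated by geometric rank. Tensors of geometric rank at most
three are treated by Geng--Landsberg \cite{GL} and Geng \cite{Ge}.
Eisenbud--Harris \cite{EH} showed that basic spaces have moduli when the rank is
large, so finite lists cannot continue indefinitely.

The other approach is to prove inequalities valid in every rank.
Cohen--Moshkovitz \cite{CM} proved $\SR(T)\le2\GR(T)$ over $\BC$; see also
Adiprasito--Kazhdan--Ziegler \cite{AKZ}. Derksen \cite{De} introduced the
\emph{$G$-stable rank} $\rkG(T)$, which is the fractional version of slice rank
and measures instability in the sense of geometric invariant theory. It
satisfies $\frac23\SR(T)\le\rkG(T)\le\SR(T)$. An $\nnn\times\nnn\times\nnn$
tensor has $G$-stable rank $\nnn$ exactly when it is \emph{semistable}, that is,
outside the null cone of $SL(A)\times SL(B)\times SL(C)$. As far as we know,
$\rkG(T)\le2\GR(T)$ is the best published comparison, even for semistable
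tensors. We find the exact one.

\section{Results}

The definition of $G$-stable rank is recalled in \S\ref{background}.

\begin{theorem}[Main Theorem]\label{main}
Every complex trilinear form $T$ satisfies
\[
\rkG(T)\le\tfrac85\,\GR(T).
\]
Equality holds for every direct sum of copies of $T_\BO$.
\end{theorem}

The inequality is proved in \S\ref{mainpf} and the equality in \S\ref{sharp}.

\begin{corollary}\label{sscor}
Let $T$ be a semistable $\nnn\times\nnn\times\nnn$ tensor. For every $r$, the
variety $\{x\mid\rank T(x)\le r\}$ has codimension at least $\frac58\nnn-r$.
The bound $\GR(T)\ge\frac58\nnn$ is attained whenever $8$ divides $\nnn$.
\end{corollary}

\begin{remark}\label{hurwitz}
A real composition algebra of dimension $\nnn$ gives a semistable tensor of
geometric rank at most $\frac\nnn2+1$ (see \S\ref{sharp}). For it, Corollary
\ref{sscor} reads $\nnn\le8$, which is Hurwitz's bound \cite{Hu}. The Main
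Theorem says that the octonions remain extremal among all bilinear maps, with no
identity assumed.
\end{remark}

For spaces of bounded rank the method gives a sharp statement that takes the
format into account. The normal form of Flanders gives only
$r/\bbb+r/\ccc\ge1$.

\begin{theorem}\label{format}
If $T$ is semistable and the matrices $T(x)$ have bounded rank $r$, then
\[
\frac r\aaa+\frac r\bbb+\frac r\ccc\ge2 .
\]
Both spaces of Example \ref{skewex} attain equality.
\end{theorem}

The inequality is proved in \S\ref{formatpf} and the equality in
\S\ref{examples}.

Both theorems rest on Proposition \ref{extend}. It says that the optimal way to
destabilize the restriction of $T$ to the kernel of one general matrix of low
rank extends to all of $T$.

\begin{question}
Does $\SR(T)\le\frac85\GR(T)$ always hold? Our proof produces fractional weights
and does not give this stronger inequality. It also uses Hermitian metrics, so
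it says nothing in positive characteristic.
\end{question}

\begin{question}
Is every tensor with closed orbit that attains equality in Corollary
\ref{sscor} a direct sum of copies of $T_\BO$?
\end{question}

\subsection*{Overview}
Section \ref{weights} sets up the language of weights and covers. Section
\ref{review} recalls two classical tools, with proofs of the versions we need.
Section \ref{combine} combines them and proves Theorem \ref{format}. Section
\ref{mainpf} proves the Main Theorem, and \S\ref{examples} contains further
examples.

\section{Interpretation via weights and covers}\label{weights}

\subsection{Background}\label{background}
A \emph{weight} on a finite-dimensional space $E$ is a function
$w:E\setminus0\to\BR$ such that $E_{\le s}=\{w\le s\}\cup\{0\}$ is a subspace for
every $s$. A basis is \emph{adapted} if it contains a basis of each $E_{\le s}$.
Any two flags, and hence any two weights $w,w'$, have a common adapted basis. We
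write $\sum\phi(w)$ and $\sum\phi(w,w')$ for sums over such a basis. They do not
depend on its choice.

A weight induces a weight on each subspace, by restriction, and on each
quotient, by taking the minimum over a coset. It also induces a weight on
$E^*$, written $-w$, which has the opposite values on the dual of an adapted
basis. Put $\gr E=\bigoplus_sE_{\le s}/E_{<s}$.

Let $\Theta$ be a trilinear form on $E_1\times E_2\times E_3$. Weights
$(w_1,w_2,w_3)$ \emph{cover $\Theta$ at level $\ell$} if
\[
\Theta(e_1,e_2,e_3)\ne0\quad\Longrightarrow\quad w_1(e_1)+w_2(e_2)+w_3(e_3)\ge\ell .
\]
It suffices to check this on adapted bases. When no level is mentioned it is
zero. In that case, the nonzero entries of $\Theta$ whose three weights add up
to zero are called \emph{tight}. They define a form $\gr\Theta$ on the spaces
$\gr E_i$.

By \cite[Thm.~2.4]{De}, which may be taken as the definition, $\rkG(T)$ is the
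infimum of $\sum a+\sum b+\sum c$ over nonnegative weights $(a,b,c)$ that cover
$T$ at level one. Allowing only the values $0$ and $1$ gives $\SR(T)$. By the
Hilbert--Mumford criterion \cite[\S2.2]{De}, $T$ is semistable if and only if
every nonnegative cover of level one satisfies
\begin{equation}\label{HM}
\frac1\aaa\Sm a+\frac1\bbb\Sm b+\frac1\ccc\Sm c\ge1 .
\end{equation}

\subsection{Marginals}
Suppose the spaces are Hermitian. The \emph{marginal} of $\Theta$ on $E_1$ is the
positive semidefinite operator $\Theta_{E_1}$ with
$\langle\Theta_{E_1}e,e\rangle=\|\Theta(e,\cdot,\cdot)\|^2$. The same notation is
used for any argument of any tensor. We identify operators on $E$ and on $E^*$
by transposition. For a weight $w$, let $\hat w$ be the Hermitian operator equal
to $s$ on the orthogonal complement of $E_{<s}$ in $E_{\le s}$. Write $\Pi_S$ for
the orthogonal projection onto a subspace $S$.

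\begin{lemma}\label{hat}
\begin{enumerate}
\item A cover of $\Theta$ of level $\ell$ satisfies
$\sum_i\tr(\hat w_i\Theta_{E_i})\ge\ell\|\Theta\|^2$.
\item For every subspace $S$, we have $\sum w|_S\ge\tr(\hat w\Pi_S)$.
\item If $w\le w'$, then $\hat w\le\hat w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In orthonormal adapted bases, the left side of (1) is the sum of the squared
moduli of the entries, each multiplied by the sum of its three weights. For (2),
apply $\langle\hat we,e\rangle\le w(e)$ to an orthonormal adapted basis of $S$.
For (3), write $\hat w'-\hat w=\int(\Pi_{w\le s}-\Pi_{w'\le s})\,ds$.
\end{proof}

\subsection{Composition algebras}\label{sharp}
By Lemma \ref{hat}(1), a nonzero tensor whose three marginals are scalar
satisfies \eqref{HM}, so it is semistable.

Consider a product on $\BR^\nnn$ with $|xy|=|x||y|$, and complexify the form
$T(x,y,z)=\langle xy,z\rangle$. Left and right multiplications by real unit
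vectors are orthogonal, so the three marginals equal $\nnn\cdot\mathrm{Id}$. For
$x$ on the quadric $\sum x_i^2=0$, the image of $y\mapsto xy$ is isotropic. Hence
$\GR(T)\le\frac\nnn2+1$, as asserted in Remark \ref{hurwitz}.

The direct sum of $i$ copies of $T_\BO$ also has scalar marginals, so its
$G$-stable rank is $8i$. The product of the $i$ quadrics shows that its geometric
rank is at most $5i$. This gives the equality statement of the Main Theorem once
the inequality is known.

\section{Review of previous work}\label{review}

\subsection{The normal form of Flanders and Atkinson \cite{Fl,At}}\label{setup}
The following notation is fixed for the rest of the paper. Let $X\subseteq A$ be
an irreducible subvariety of codimension $m$ on which $T(x)$ has generic rank
$r$. Let $x\in X$ be general. Put
\[
V=T_xX\subseteq A,\qquad R=A/V .
\]
Let $K\subseteq B$ and $Q\subseteq C$ be the two kernels of the bilinear form
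$T(x)$. Put $J=B/K$, and use $T(x)$ to identify $C/Q$ with $J^*$. Thus
$\dim J=r$ and $\dim R=m$.

Take a curve $x(s)$ in $X$ through $x$ with velocity $v$, and a curve $y(s)$ in
the kernel of $T(x(s))$ through a given $y\in K$. Differentiating at $s=0$ gives
\[
T(v,y,\cdot)+T(x,\dot y,\cdot)=0 .
\]
So $T$ vanishes on $V\times K\times Q$, and it induces forms
\[
W\text{ on }V\times K\times J^*,\qquad U\text{ on }V\times J\times Q,\qquad
N\text{ on }R\times K\times Q .
\]
We also regard $W(v)$ as a map $K\to J$ and $U(v)$ as a map $Q\to J^*$. The
equation above, and its analogue for a curve $z(s)$ of kernel vectors in $C$,
say that
\begin{equation}\label{move}
\dot y\equiv-W(v)y \bmod K,\qquad \dot z\equiv-U(v)z\bmod Q .
\end{equation}
Differentiating a second time and evaluating on $z\in Q$ gives
$2U(v,W(v)y,z)=T(\ddot x,y,z)$. Let $\cN\subseteq K^*\otimes Q^*$ be the image of
$R$ under $N$. Polarizing in $v$, we obtain
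\begin{equation}\label{second}
U(v,W(v')\,\cdot\,,\cdot)+U(v',W(v)\,\cdot\,,\cdot)\in\cN
\qquad\text{for all }v,v'\in V .
\end{equation}
When $X=A$, this is the equation $UW=0$ of Atkinson normal form; see \cite{HL}.

\subsection{Optimal covers, after Kempf and Ness \cite{Ke,Ne}}
The next lemma is a variant of the relation between optimal destabilizing flags
and the moment map; compare also \cite{Ki}.

Consider finitely many spaces $E_i$ and finitely many trilinear forms. The
arguments of each form come from three different spaces, each possibly dualized.
Some spaces are \emph{frozen}, meaning that their weights are prescribed. Each
of the others has a convex $C^1$ \emph{cost} $\phi_i:\BR\to\BR$ tending to
$+\infty$ at $\pm\infty$. A system of weights $w_i$ covering all the forms is
\emph{optimal} if it minimizes $\sum_i\sum\phi_i(w_i)$. If there is a cover,
then there is an optimal one, since the forms have only finitely many possible
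supports.

\begin{lemma}\label{KN}
Let $(w_i)$ be an optimal cover.
\begin{enumerate}
\item In any adapted bases one can put nonnegative \emph{masses} on the tight
entries with the following property. For each basis vector $e$ of a non-frozen
$E_i$, the mass of the entries involving $e$, minus the mass of those involving
$e^*$, equals $\phi_i'(w_i(e))$.
\item Fix graded Hermitian products on the frozen $\gr E_i$, and fix $\eta>0$.
There are graded Hermitian products on the other $\gr E_i$ such that, for each
of them, the sum of the marginals of the graded forms on $\gr E_i$, minus the sum
of those on $\gr E_i^*$, is within $\eta$ of $\phi_i'(w_i)$ in operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
With the bases fixed, the values of the weights minimize a convex function under
linear inequalities, one for each nonzero entry. The masses in (1) are the
Lagrange multipliers.

For (2), start with arbitrary graded products. Let $\mathcal H$ be the product of
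the general linear groups of the graded pieces of the non-frozen spaces. For
$g=(g_{i,s})\in\mathcal H$ put
\[
\mathcal F(g)=\sum_\Theta\|\gr\Theta\circ g\|^2-\sum_{i,s}\phi_i'(s)\log|\det g_{i,s}|^2 .
\]
Write $g=g_1e^{u}g_2$ with $g_1,g_2$ unitary and $u$ real diagonal. The first sum
is $\sum_\omega|\Theta_\omega(g_1)|^2e^{2\omega(u)}$. Here $\Theta_\omega(g_1)$
runs over the entries of the graded forms in the bases given by $g_1$, and
$\omega$ is the corresponding character of the diagonal torus. By (1), applied to
lifts of these bases, the second sum is $2\sum\lambda_\omega\omega(u)$, where
$\lambda_\omega\ge0$ and $\lambda_\omega=0$ if $\Theta_\omega(g_1)=0$.

Thus $\mathcal F$ is bounded below as a function of $u$. The same
$\lambda_\omega$ give a uniform bound in a neighborhood of $g_1$. By compactness
of the unitary group, $\mathcal F$ is bounded below on $\mathcal H$. It therefore
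has points of arbitrarily small gradient for a left-invariant Riemannian metric.
That gradient is twice the difference of operators in (2), for the products
transported by $g$.
\end{proof}

We use part (1) in two ways. Summing the optimal weights against the masses
gives zero. Summing the weights of any other cover against the masses, in common
adapted bases, gives a nonnegative number.

\section{Combining the normal form with invariant theory}\label{combine}

\subsection{A Hermitian inequality}
The following lemma is modeled on the proof that a tensor product of semistable
Higgs bundles is semistable \cite{Si}; see \cite{DDR} for tensor products of
quiver representations.

\begin{lemma}\label{bochner}
In this lemma $V,A,K,C,J$ are arbitrary Hermitian spaces. Let $\Omega$ be a form
on $A\times K\times C$, and $F$ a form on $A\times J\times C$. Let
$P(v):K\to J$, and endomorphisms $f_v,g_v,h_v$ of $A,K,C$, depend linearly on
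$v\in V$. Assume that
\begin{equation}\label{identity}
F(e,P(v)y,z)=\Omega(f_ve,y,z)+\Omega(e,g_vy,z)+\Omega(e,y,h_vz)
\end{equation}
identically. Assume also that $g=0$, or that every $F(\cdot,u,\cdot)$ is
orthogonal to every $\Omega(\cdot,y,\cdot)$. Then, with $v$ running over an
orthonormal basis and $P_J=\sum_vP(v)P(v)^*$,
\begin{multline*}
\tr(F_JP_J)+\sum_v\Bigl(\tr(\Omega_A[f_v,f_v^*])+\tr(\Omega_K[g_v,g_v^*])
+\tr(\Omega_C[h_v,h_v^*])\Bigr)\\
\le\tr(F_A\Omega_A)+\tr(F_C\Omega_C)+\tr\bigl(P_V(f_V+h_V)\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $Z$ be the four-linear form \eqref{identity}. Its left side gives
$\|Z\|^2=\tr(F_JP_J)$.

Write its right side as $L_v\Omega$, where $L_v=L_{f_v}+L_{g_v}+L_{h_v}$. The
three summands act on different tensor factors, and $L_f^*=L_{f^*}$. So the sum
over $v$ in the statement equals
$\sum_v(\|L_v\Omega\|^2-\|L_v^*\Omega\|^2)\le\|Z\|^2$. It remains to bound
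$2\|Z\|^2$ by the right side of the statement.

By hypothesis $Z$ is orthogonal to $L_g\Omega$, so
$\|Z\|^2=\langle Z,L_f\Omega\rangle+\langle Z,L_h\Omega\rangle$. In orthonormal
coordinates,
\[
\langle Z,L_f\Omega\rangle=\sum_{e,e',y,u}
\Bigl(\sum_zF_{euz}\overline{\Omega_{e'yz}}\Bigr)
\Bigl(\sum_vP(v)_{uy}\overline{(f_v)_{e'e}}\Bigr).
\]
The two arrays in parentheses have squared norms $\tr(F_C\Omega_C)$ and
$\tr(P_Vf_V)$. Hence
$2|\langle Z,L_f\Omega\rangle|\le\tr(F_C\Omega_C)+\tr(P_Vf_V)$. In the same way,
$2|\langle Z,L_h\Omega\rangle|\le\tr(F_A\Omega_A)+\tr(P_Vh_V)$.
\end{proof}

\subsection{Extension of optimal covers}
Return to the notation of \S\ref{setup}. Let $\Omega$ be the restriction of $T$
to $A\times K\times C$. We consider covers $(a,-\kappa,c)$ of $\Omega$, with cost
$s^2/2$ on $A$ and on $C$. On $K$ we allow two options: either $K$ is frozen with
$\kappa\equiv1$, or $K$ has a cost $\psi$ with $\psi'$ strictly increasing. The
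induced weights are denoted
\[
\alpha\text{ on }V,\qquad n\text{ on }R,\qquad j\text{ on }J^*,\qquad q\text{ on }Q .
\]
For an optimal cover, Lemma \ref{KN}(1) gives $a,c\ge0$, and
$\sum a=\sum c$ is the total mass.

\begin{proposition}\label{extend}
For general $x\in X$ there are an optimal cover $(a,-\kappa,c)$ of $\Omega$, a
weight $p\ge\alpha$ on $V$, and a weight $\tilde\jmath\le j$ on $J^*$, with
$\sum p=\sum\tilde\jmath$, such that:
\begin{enumerate}
\item for a suitable splitting $B=K\oplus J$, the weights $a$,
$b=(-\kappa)\oplus(-\tilde\jmath)$ and $c$ cover $T$;
\item $(p,-j,q)$ covers $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: moving the cover.}
Fix a set of index triples. Consider the variety of all choices of a smooth
point $x'\in X$ of rank $r$ together with bases of $A$, $K(x')$ and $C$, such that
the first $\ccc-r$ basis vectors of $C$ span $Q(x')$ and $T$ vanishes on the
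triples outside the fixed set. There are finitely many such varieties. By generic
smoothness, we may choose $x$ so that each of their projections to $X$ either
misses $x$ or has a holomorphic section near $x$.

It follows that some optimal cover at $x$ has adapted bases that extend
holomorphically to nearby $x'$ and, with the same values, still define covers
there. Fix this cover and these moving bases.

\emph{Step 2: the weights $p$ and $\tilde\jmath$.}
Freeze $K$ at $-\kappa$, and let $(p,-\kappa,\tilde\jmath)$ be an optimal cover of
$W$ for the cost $s^2/2$ on $V$ and $J^*$. Split $A=V\oplus R$ and
$C=J^*\oplus Q$ compatibly with $a$ and $c$. Take minima and maxima of weights on
common adapted bases. Then
\[
\bigl(\min(\alpha,p)\oplus n,\ -\kappa,\ \max(j,\tilde\jmath)\oplus q\bigr)
\quad\text{and}\quad
\bigl(\max(\alpha,p),\ -\kappa,\ \min(j,\tilde\jmath)\bigr)
\]
cover $\Omega$ and $W$ respectively. The sum of the two costs is unchanged, so
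both covers are optimal. We may therefore assume $p\ge\alpha$ and
$\tilde\jmath\le j$. Lemma \ref{KN}(1) gives $\sum p=\sum\tilde\jmath$. In the
rest of this proof, $V$ and $J$ carry the weights $p$ and $-\tilde\jmath$, and we
use adapted bases.

\emph{Step 3: differentiation.}
Choose a section $\iota:J\to B$ and put $F(e,u,z)=T(e,\iota u,z)$. By
\eqref{move}, the derivatives of the moving basis vectors in the direction
$v\in V$ have the form
\[
\partial_ve=f_ve,\qquad\partial_vy=g_vy-\iota W(v)y,\qquad\partial_vz=h_vz ,
\]
with endomorphisms $f_v,g_v,h_v$ of $A,K,C$. If $a(e)-\kappa(y)+c(z)<0$, then
$T(e,y,z)$ vanishes identically in $x'$. Differentiating shows that
\eqref{identity}, with $P=W$, holds for all such triples of basis vectors.

Define the \emph{excess} of an entry of $F$ to be minus the sum of its three
weights. Define the excess of an entry of $f_v$, $g_v$ or $h_v$ to be the weight
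of its target, minus the weight of its source, minus $p(v)$. Let $\nu$ be the
largest excess of a nonzero entry of $F,f,g,h$, or $-\infty$ if there is none.
Only finitely many values are possible. Choose $\iota$ to minimize $\nu$.

It suffices to prove $\nu\le0$. The assertion for $F$ is then (1). For a basis
vector $z\in Q$, \eqref{move} gives $h_vz\equiv-U(v)z$ modulo $Q$, so the
assertion for $h$ implies (2).

\emph{Step 4: the leading term.}
Suppose $\nu>0$. As in Ramanan--Ramanathan \cite{RR}, we pass to graded objects.
Let $F^0,f^0,g^0,h^0$ consist of the entries of excess exactly $\nu$. Consider
\eqref{identity} on the basis vectors with
\[
a(e)-\kappa(y)+c(z)=-p(v)-\nu .
\]
This number is negative, so \eqref{identity} holds there. Only tight entries of
$\Omega$ and $W$, and entries of excess $\nu$, can contribute to it. Conversely,
products of such entries occur only at these positions. Hence \eqref{identity}
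holds identically for $\gr\Omega$, $\gr W$ and $F^0,f^0,g^0,h^0$.

Apply Lemma \ref{KN}(2) first to $\Omega$, and then to $W$ with the resulting
product on $\gr K$. Up to errors of norm $\eta$, the marginals of $\gr\Omega$ on
$\gr A$ and $\gr C$ are $a$ and $c$, and those of $\gr W$ on $\gr V$ and $\gr J^*$
are $p$ and $\tilde\jmath$. If $K$ is not frozen, the marginal of $\gr\Omega$ on
$\gr K$ is $\psi'(-\kappa)$, up to the same error.

We may replace $\iota$ by $\iota+\sigma$, where $\sigma:J\to K$ raises the weights
of basis vectors by exactly $\nu$. This adds $\Omega(\cdot,\sigma\cdot,\cdot)$ to
$F$ and $\sigma W(v)$ to $g_v$, and creates no excess larger than $\nu$. By
orthogonal projection, choose $\sigma$ so that each $F^0(\cdot,u,\cdot)$ is
orthogonal to each $\gr\Omega(\cdot,y,\cdot)$. By minimality of $\nu$, the
quadruple $(F^0,f^0,g^0,h^0)$ is still nonzero.

Now evaluate the left side minus the right side in Lemma \ref{bochner}. The terms
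in $F^0,f^0,h^0$ contribute at least
\[
(\nu-3\eta)\bigl(\|F^0\|^2+\|f^0\|^2+\|h^0\|^2\bigr).
\]
Every entry of $g^0$ strictly raises the weight. So $g^0=0$ if $K$ is frozen.
Otherwise $g^0$ contributes at least $(\gamma-2\eta)\|g^0\|^2$, where $\gamma>0$
is a lower bound for the gaps between distinct values of $\psi'(-\kappa)$. For
small $\eta$ the total is positive, which contradicts the lemma.
\end{proof}

The proposition also applies with $B$ and $C$ exchanged. We denote the resulting
objects by primes. Thus $(a',b',-\kappa')$ is an optimal cover of
$T|_{A\times B\times Q}$. It induces $\alpha'$ on $V$, $n'$ on $R$, $j'$ on $J$
and $q'$ on $K$, and it extends to a cover $(a',b',c')$ of $T$.

\subsection{Proof of Theorem \ref{format}}\label{formatpf}
Take $X=A$ and $\kappa\equiv1$, $\kappa'\equiv1$. We have
\[
\Sm\alpha=\Sm j+\Sm q\ge\Sm\tilde\jmath=\Sm p\ge\Sm\alpha .
\]
So $q=0$, $p=\alpha$ and $\tilde\jmath=j$. Put $\rho=\sum\alpha=\sum j$. Lemma
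\ref{KN}(1) gives $j\le1$ and $\sum\alpha^2+\sum j^2=\rho$. The same holds with
primes.

The weights $(\alpha,-j,0)$ cover $U$. Summing them against the masses of the
primed problem gives $\sum jj'\le\sum\alpha\alpha'$. Therefore
\[
\frac{(\rho+\rho')^2}{r}\le\Sm(j+j')^2
\le\Sm j^2+\Sm j'^2+\Sm\alpha^2+\Sm\alpha'^2=\rho+\rho' .
\]
After exchanging $B$ and $C$ if necessary, $\rho\le r/2$.

The weights $(a,b+1,c)$ form a nonnegative cover of $T$ of level one, with sums
$\rho$, $r-\rho$ and $\rho$. By \eqref{HM},
\[
1\le\frac r\bbb+\rho\Bigl(\frac1\aaa+\frac1\ccc-\frac1\bbb\Bigr).
\]
Since $r<\bbb$, the coefficient of $\rho$ is positive. Replacing $\rho$ by $r/2$
gives the inequality. \qed

\section{Proof of the Main Theorem}\label{mainpf}

We must show that $\rkG(T)\le\frac85(r+m)$ in the situation of \S\ref{setup}.

In \S\ref{onesided} we apply Proposition \ref{extend} to both kernels. The sum of
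the two resulting covers will be the required cover of $T$. To estimate it, we
introduce in \S\ref{twosided} an auxiliary cover of the pair $(W,U)$, and we bound
that cover using \eqref{second}. In \S\ref{compare} we compare the three covers.
In \S\ref{thecover} and \S\ref{conclusion} we add up the inequalities obtained.

The numerical constants are fitted to the octonions. There the nonzero weights
below are $\alpha=t=2$, $j=3$, $n=w=4$, $q=1$, $\kappa=5$ and $\theta=2$. This
fact is not used in the proof.

\subsection{The one-sided covers}\label{onesided}
Fix $0<\epsilon\le\frac1{65}$. Put
\[
k(\theta)=\min\Bigl\{42-\tfrac{39}2\theta,\ 21-\tfrac{15}2\theta\Bigr\}.
\]
This function is concave and strictly decreasing. It has its corner at
$\theta=\frac74$ and vanishes at $\theta=\frac{28}{13}$. Write
$\bar\kappa=(5\kappa-13)/6$ and $L=\frac{337}{65}$, so that $\kappa=L$
corresponds to $\bar\kappa=\frac{28}{13}$. Put
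\[
\mu(\kappa)=
\begin{cases}
\frac15\bigl(11+3k(\bar\kappa)\bigr)&\text{if }\kappa\le L,\\[2pt]
\frac{11}5\bigl(1-(\kappa-L)/\epsilon\bigr)&\text{if }\kappa\ge L .
\end{cases}
\]
It is continuous and strictly decreasing, and vanishes at $L+\epsilon$.

Apply Proposition \ref{extend} and its mirror image, with
$\psi'(-\kappa)=\mu(\kappa)$. By Lemma \ref{KN}(1), $\mu(\kappa)\ge0$, and a basis
vector with $c>0$ lies in a tight entry. Hence
\begin{equation}\label{bounds1}
\kappa\le L+\epsilon\le\tfrac{26}5,\qquad0\le j\le\tfrac{26}5,\qquad q\ge0 .
\end{equation}
The same lemma gives
\begin{align}
\Sm\kappa\mu(\kappa)-\Sm\alpha^2-\Sm n^2-\Sm j^2-\Sm q^2&=0,\tag{A}\\
\Sm j+\Sm q-\Sm\mu(\kappa)&=0.\tag{B}
\end{align}

\subsection{The two-sided cover}\label{twosided}
Consider weights $t$ on $V$, $\delta$ on $J^*$, $-\theta$ on $K$ and $-\theta'$ on
$Q$ such that
\[
(t,-\theta,\delta)\text{ covers }W,\qquad(t,-\delta,-\theta')\text{ covers }U .
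\]
Choose them optimal for the cost $s^2$ on $V$ and $J^*$, and a cost $\Psi$ on $K$
and $Q$ with $\Psi'(-\theta)=k(\theta)$.

By Lemma \ref{KN}(1), the numbers $t$, $k(\theta)$ and $k(\theta')$ are
nonnegative. A basis vector with $\delta>0$ lies in a tight entry of $W$. The dual
of one with $\delta<0$ lies in a tight entry of $U$. One with $t>0$ lies in a
tight entry of $W$ or $U$. It follows that
\begin{equation}\label{bounds2}
\theta,\ \theta',\ |\delta|\le\tfrac{28}{13},\qquad0\le t\le\tfrac{56}{13}.
\end{equation}
Summing the weights against the masses gives
\begin{equation}
\Sm\theta k(\theta)+\Sm\theta'k(\theta')-2\Sm t^2-2\Sm\delta^2=0.\tag{C}
\end{equation}

Let $w$ be the restriction to $\cN$ of the weight $\theta+\theta'$ on
$K^*\otimes Q^*$. Pull it back to $R$, giving it the value $-\infty$ on the kernel
of $R\to\cN$. Put
\[
H(w)=\begin{cases}w\,k(w/2)&\text{if }w>0,\\0&\text{otherwise,}\end{cases}
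\qquad\qquad w^\sharp=\max\Bigl\{w+\tfrac56,\ \tfrac{56}{13}\Bigr\}.
\]

From now on $\gr$ refers to the two-sided cover. For adapted basis vectors
$v,v'$, the form \eqref{second} has weight at most $t(v)+t(v')$. Its component of
that weight is the same expression in $\gr W$ and $\gr U$. So \eqref{second}
holds for $\gr W$, $\gr U$ and $\gr\cN$.

Each of the weights $\alpha,p,j,-\kappa,q$ and their primed versions induces
weights on the graded pieces of its space. Given graded Hermitian products, these
define operators $\hat\alpha,\hat p,\hat\jmath,-\hat\kappa,\hat q$, and so on,
which preserve the gradings. A sum over a common adapted basis is then a trace:
for example, $\sum t\alpha=\tr(t\hat\alpha)$.

Choose products as in Lemma \ref{KN}(2) with $\eta\to0$, and work in orthonormal
graded bases. Along a subsequence, the forms $\gr W$ and $\gr U$, the graded
subspace $\gr\cN$, and all the operators just defined converge. We work with the
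limits, for which \eqref{second} still holds. The marginals of the limit forms
can be written
\[
W_V=t+d,\quad U_V=t-d,\quad W_J=S+\delta,\quad U_J=S-\delta,\quad
W_K=k(\theta),\quad U_Q=k(\theta'),
\]
with $d$ and $S$ Hermitian. All marginals of a form have the same trace, so
\begin{equation}
\Sm k(\theta)+\Sm k(\theta')-2\tr S=0.\tag{D}
\end{equation}

\begin{lemma}
With the last sum taken over $R$, we have
\begin{equation}
\Sm t^2-\tr d^2+\Sm\delta^2-\tr S^2+\Sm H(w)\ge0.\tag{E}
\end{equation}
\end{lemma}

\begin{proof}
In this proof all spaces and forms are the graded limits. Choose a homogeneous
orthonormal basis $N_i$ of the part of $\cN$ of positive weight, and let $w_i$ be
the weight of $N_i$. Let $R^\circ$ have orthonormal basis $e_i$. Define a form
$N^\circ$ on $R^\circ\times K\times Q$ by $N^\circ(e_i)=\sqrt{w_i}\,N_i$. Its
marginal on $R^\circ$ is $\operatorname{diag}(w_i)$.

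If $t(v)=0$, then $W(v)=U(v)=0$. Hence the form \eqref{second} equals
$N^\circ(\II(v,v'))$ for a symmetric bilinear map $\II:V\times V\to R^\circ$ that
adds weights. In particular, its components $\II_i$ satisfy
$\sum_iw_i\|\II_i\|^2=2\tr(t\,\II_V)$.

Apply Lemma \ref{bochner} with $V\oplus R^\circ$ in place of $A$, with
$J^*\oplus Q$ in place of $C$, and with
\[
\Omega=W+N^\circ,\quad F=U,\quad P=W,\quad f_v=\II(v,\cdot),\quad g=0,\quad
h_v=-U(v),
\]
all extended by zero. Equation \eqref{identity} is the definition of $\II$. The
two commutator terms are
\[
2\tr(t\,\II_V)-\tr(W_V\II_V)\qquad\text{and}\qquad
\tr(W_JU_J)-\tr(N^\circ_QU_Q).
\]
The right side in the lemma is $2\tr(W_VU_V)+\tr(N_Q^\circ U_Q)+\tr(W_V\II_V)$.
After dividing by two, we get
\[
\tr(W_JU_J)-\tr(d\,\II_V)\le\tr(W_VU_V)+\tr\bigl(k(\theta')N^\circ_Q\bigr).
\]
Exchanging $K$ and $Q$ gives
\[
\tr(W_JU_J)+\tr(d\,\II_V)\le\tr(W_VU_V)+\tr\bigl(k(\theta)N^\circ_K\bigr).
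\]
Take the average, which removes $\II$. Every nonzero entry of $N_i$ has
$\theta+\theta'=w_i$. By concavity of $k$, the average of the two last terms is
at most $\sum_iw_ik(w_i/2)$. This is (E).
\end{proof}

\subsection{Comparison of the covers}\label{compare}
Split $A=V\oplus R$ and $C=J^*\oplus Q$ compatibly with $a$ and $c$. The weights
\[
t\oplus w^\sharp,\qquad-\theta,\qquad\delta\oplus(-\theta'-\tfrac56)
\]
cover $T|_{A\times K\times C}$. Indeed, the block $V\times K\times Q$ is zero and
the block $V\times K\times J^*$ is $W$. The block $R\times K\times Q$ is covered
because $w^\sharp\ge w+\frac56$. The block $R\times K\times J^*$ is covered
because $w^\sharp\ge\frac{56}{13}\ge\theta-\delta$. Summing against the masses of
the cover $(a,-\kappa,c)$ gives
\begin{equation}
\Sm t\alpha+\Sm w^\sharp n+\Sm\delta j-\Sm\theta\mu(\kappa)
-\Sm(\theta'+\tfrac56)q\ge0.\tag{F}
\end{equation}

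In the other direction, $(\alpha,-\kappa,j)$ covers $W$, and $(p,-j,q)$ covers $U$
by Proposition \ref{extend}(2). Common adapted bases show that the induced
weights cover $\gr W$ and $\gr U$. Apply Lemma \ref{hat}(1) and pass to the
limit:
\begin{align}
\tr\hat\alpha(t+d)+\tr\hat\jmath(S+\delta)-\Sm\kappa k(\theta)&\ge0,\tag{G}\\
\tr\hat\alpha(t-d)-\tr\hat\jmath(S-\delta)+\Sm qk(\theta')+11\Sm(p-\alpha)&\ge0.\tag{H}
\end{align}
In (H) we also used $\tr((\hat p-\hat\alpha)U_V)\le11\sum(p-\alpha)$. This follows
from Lemma \ref{hat}(3) and $U_V\le2t\le11$.

Each of (A), (B), (F), (G), (H) has a mirror image. It is obtained by exchanging
primed and unprimed symbols and changing the signs of $d$ and $\delta$.

\subsection{The cover of $T$}\label{thecover}
Add the covers $(a,b,c)$ and $(a',b',c')$ on common adapted bases. The weights
\[
a+a',\qquad5+b+b',\qquad5+c+c'
\]
cover $T$ at level ten. Replace their negative values by zero, and let $D$ be the
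total increase. Since $\sum\tilde\jmath=\sum p$, we obtain
\begin{equation}\label{total}
10\rkG(T)\le10r+Y+Y'+D,
\end{equation}
where
\[
Y=\Sm n+\Sm j+\Sm q+\Sm(5-\kappa)-\Sm(p-\alpha)
\]
and $Y'$ is its mirror image.

Write $(\cdot)_+$ for the positive part of a Hermitian operator. We claim that
\begin{equation}\label{neg}
D\le\tr(\hat\kappa-\hat q'-5)_++\tr(\hat\jmath-\hat\jmath'-5)_+
+\tr(\hat\kappa'-\hat q-5)_++\tr(\hat\jmath'-\hat\jmath-5)_+ .
\end{equation}
The space $A$ contributes nothing to $D$. Let $B_-$ be the span of the basis
vectors of $B$ with negative value. The contribution of $B$ is
\[
-5\dim B_--\Sm b|_{B_-}-\Sm b'|_{B_-}.
\]
Consider the flag in $B$ that refines $K\subseteq B$ by the flags of the two-sided
cover. Its associated graded space is $\gr K\oplus\gr J$. Replace $B_-$ by its
associated graded subspace, and $b,b'$ by the induced weights. The two sums can
only decrease, since minima are now taken over larger cosets. Then apply Lemma
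\ref{hat}(2), use $\tilde\jmath\le j$, and pass to the limit. This bounds the
contribution of $B$ by the first two terms of \eqref{neg}. The space $C$ gives the
other two.

\subsection{Conclusion}\label{conclusion}
Multiply \eqref{total} by $33$ and substitute \eqref{neg}. To the right side add
the left sides of
\[
15\,(\mathrm A)+39\,(\mathrm B)+18\,(\mathrm F)+9\,(\mathrm G)+3\,(\mathrm H),
\]
the mirror image of this combination, and
$17\,(\mathrm C)+6\,(\mathrm D)+4\,(\mathrm E)$. Everything added is nonnegative.
The terms $\sum(p-\alpha)$ and $\sum(p'-\alpha')$ cancel. We group the remaining
terms by the space on which they live.

\subsubsection*{The space $V$}
Its contribution is the trace of
\[
-15(\hat\alpha-t)^2-15(\hat\alpha'-t)^2+6d(\hat\alpha-t)-6d(\hat\alpha'-t)-4d^2 .
\]
This is at most zero, because Hermitian operators satisfy
\begin{equation}\label{amgm}
6\,|\tr(M_1M_2)|\le2\tr M_1^2+\tfrac92\tr M_2^2 .
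\end{equation}

\subsubsection*{The space $J$}
Put $I=\hat\jmath-3-\delta$, $I'=\hat\jmath'-3+\delta$ and $S_0=S-3$. Including the
term $330r$, the contribution of $J$ is
\[
528r+\tr\bigl(-15I^2-15I'^2+6S_0(I+I')-4S_0^2\bigr)
+33\tr\bigl(|\hat\jmath-\hat\jmath'|-5\bigr)_+ .
\]
By \eqref{amgm}, the middle term is at most $-\frac{21}2\tr(I^2+I'^2)$.

Take an orthonormal basis of common eigenvectors of $\delta$ and
$\hat\jmath-\hat\jmath'$. Suppose that the latter has eigenvalue $5+s$, with
$s>0$, on a basis vector. By \eqref{bounds1} and its mirror image, $s\le\frac15$
and the corresponding diagonal entry of $\hat\jmath'$ is at most $\frac15-s$. By
\eqref{bounds2}, the diagonal entry of $I'$ is then at most $-(\frac{42}{65}+s)$.
Moreover,
\[
\tfrac{21}2\bigl(\tfrac{42}{65}+s\bigr)^2\ge4+13s\ge33s .
\]
Eigenvalues below $-5$ are treated in the same way, using $I$. So the contribution
of $J$ is at most $528r$.

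\subsubsection*{The space $R$}
Its contribution is $\sum\bigl((33+18w^\sharp)n-15n^2+2H(w)\bigr)$, plus the same
sum with $n'$. Each summand is at most
\[
\tfrac1{60}(33+18w^\sharp)^2+2H(w).
\]
If $w^\sharp=w+\frac56$, then $w>0$ and $H(w)\le w(42-\frac{39}4w)$. The bound
becomes $264-\frac{141}{10}(w-4)^2$. If $w^\sharp=\frac{56}{13}$, the first term is
less than $204$, and $H(w)\le\max_s s(21-\frac{15}4s)<30$. So the contribution of
$R$ is at most $2\cdot264\,m=528m$.

\subsubsection*{The spaces $K$ and $Q$}
For real numbers $\kappa,q,\theta$, abbreviate $k=k(\theta)$ and $\mu=\mu(\kappa)$,
and put
\[
\Phi(\kappa,q,\theta)=\mu(15\kappa-18\theta-39)+k(17\theta-9\kappa+6)
+q(24+3k-18\theta)-15q^2 .
\]
No term involves both $\kappa$ and $q$, so we may substitute operators that commute
with $\theta$. The contribution of $K$ is
\begin{equation}\label{Kterm}
\tr\Phi(\hat\kappa,\hat q',\theta)+33\tr(5-\hat\kappa+\hat q')_+ .
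\end{equation}

\begin{lemma}\label{scalar}
If $\theta\le\frac{28}{13}$, $\kappa\le L+\epsilon$ and $q\ge0$, then
\[
\Phi+33(5-\kappa+q)\le0\qquad\text{and}\qquad\Phi\le33\epsilon .
\]
\end{lemma}

\begin{proof}
Put $\Delta=18(\bar\kappa-\theta)\bigl(\mu-\frac15(11+3k)\bigr)$. If $\kappa\le L$,
then $\Delta\le0$ because the function $k$ is decreasing. If $\kappa\ge L$, then
$\bar\kappa\ge\theta$, $\mu\le\frac{11}5$ and $k\ge0$, so again $\Delta\le0$.
Substituting $\kappa=(6\bar\kappa+13)/5$ gives
\begin{equation}\label{Phi}
\Phi=\Delta+\tfrac{198}5(\bar\kappa-\theta)+\tfrac15k(31\theta-87)
+q(24+3k-18\theta)-15q^2 .
\end{equation}
Also $33(5-\kappa)=\frac{198}5(2-\bar\kappa)$. Put $\xi=2-\theta$ and $\zeta=k-3$.
Dropping $\Delta$ and maximizing over $q$, we find
\[
\Phi+33(5-\kappa+q)\le\tfrac1{60}(3\zeta+18\xi)^2-\tfrac{31}5\zeta\xi+39\xi-2\zeta .
\]
Either $\zeta=\frac{39}2\xi$ or $\zeta=3+\frac{15}2\xi$. In the first case the right
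side is $-\frac{1869}{80}\xi^2$. In the second it is
$-\frac3{80}(511\xi^2-468\xi+124)$, which is negative since
$468^2<4\cdot511\cdot124$. This proves the first inequality.

The second follows from the first unless $\kappa-q>5$, so assume $q<\frac15$.
Since $\bar\kappa\le\frac{28}{13}+\frac56\epsilon$, equation \eqref{Phi} gives
\[
\Phi\le33\epsilon+\tfrac{198}5\bigl(\tfrac{28}{13}-\theta\bigr)
+\tfrac15k(31\theta-87)+q(24+3k-18\theta).
\]
If $\theta\ge\frac74$, then $k=\frac{39}2(\frac{28}{13}-\theta)$ and
$24-18\theta<0$. The last three terms are at most $2.1k$, $-4k$ and $0.6k$. If
$\theta<\frac74$, then $k\ge\frac{15}2(\frac{28}{13}-\theta)$ and
$24-18\theta\le\frac{12}5k$. The three terms are at most $5.28k$, $-6.55k$ and
$1.08k$. In both cases their sum is at most zero.
\end{proof}

Evaluate \eqref{Kterm} in an orthonormal basis of common eigenvectors of $\theta$
and $\hat\kappa-\hat q'$. For each basis vector, integrate the two inequalities of
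Lemma \ref{scalar} against the product of its spectral measures for $\hat\kappa$
and $\hat q'$. Use the first inequality if the eigenvalue of
$5-\hat\kappa+\hat q'$ is nonnegative, and the second otherwise. This shows that
\eqref{Kterm} is at most $33\epsilon\dim K$. By symmetry, $Q$ contributes at most
$33\epsilon\dim Q$.

\medskip
Altogether,
\[
330\rkG(T)\le528(r+m)+33\epsilon(\bbb+\ccc).
\]
Let $\epsilon\to0$, and choose $X$ with $r+m=\GR(T)$. Since
$\frac{528}{330}=\frac85$, the Main Theorem follows. \qed

\section{Additional examples}\label{examples}

In Example \ref{skewex}, the group $SU(\nnn)$ preserves the tensor and acts
irreducibly on each factor. So the marginals are scalar and the tensor is
semistable. Both associated spaces have $r=\nnn-1$, and
\[
(\nnn-1)\Bigl(\frac2{\nnn(\nnn-1)}+\frac1\nnn+\frac1\nnn\Bigr)=2 .
\]
This proves the equality statement in Theorem \ref{format}. Equality persists for
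direct sums of copies of one of these spaces. For $\nnn=5$ the two spaces are
Cases (I) and (II) of the classification in \cite{HL}.

For square matrices, Theorem \ref{format} says that a semistable space has corank
at most $\bbb^2/(2\aaa+\bbb)$. Direct sums of copies of the skew-symmetric matrices
of a fixed odd size attain this bound in every corank.

Theorem \ref{format} fails if $r$ is replaced by the geometric rank, since $T_\BO$
gives $\frac{15}8$ on the left side. So a nonlinear locus of matrices of low rank
can be strictly more degenerate than a space of bounded rank.

For comparison with the Main Theorem, the ratio $\rkG/\GR$ is $\frac32$ for
Example \ref{skewex} with $\nnn=3$. For the $\nnn\times\nnn$ matrix multiplication
tensor it is $\nnn^2/\lceil\frac34\nnn^2\rceil\le\frac43$, by \cite{KMZ}.

\end{document}
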